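# Quantum non-demolition tests of macrorealism that no classical back action can explain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum non-demolition (QND) probing of an atomic ensemble can violate Leggett-Garg inequalities, but a classical spin that is kicked by each measurement produces the same violations. We determine when this explanation fails. For $N$ atoms in a coherent spin state, two QND pulses with resolution proportional to $N^{1/3}$ violate an inequality obeyed by a classical precessing spin under arbitrarily invasive measurements. Three pulses reach half of the algebraic maximum. The violations persist as $N\to\infty$, also in the presence of scattering. Conversely, every adaptive pulse sequence whose combined resolution is much coarser than $N^{1/3}$ has a classical model, although such sequences can violate the standard inequalities maximally. The threshold $N^{1/3}$ is therefore sharp.

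---

Leggett and Garg (LG) [1] derived inequalities that hold if a macroscopic quantity always has a definite value and can be measured without disturbance (see Ref. [2] for reviews). The second premise opens the clumsiness loophole [3]: any violation can be blamed on the measuring device.

Budroni *et al.* [4] showed that QND measurements on a polarized atomic ensemble violate LG inequalities (LGIs), using sequences of five or more pulses. They argued that a macrorealist must then postulate a kick to the unmeasured spin component, much like quantum back action. This postulate succeeds, however. Their calculation is Gaussian, and Gaussian quantum mechanics has an exact classical model [5].

Later work found violations of macrorealism in large ensembles with projective measurements [6], with parity measurements [7], and with entangled inputs at resolution $\sqrt N$ [8]. The last is the scale beyond which a precessing spin obeys macrorealism [9]. All of these tests assume some limit on disturbance. Tests that assume uniform precession instead are known [10,11], but for spins they have relied on specially prepared non-Gaussian states, for example states heralded by a single photon [12]. Massar and Polzik [13] proposed to create a cat state by a QND measurement of the longitudinal component of a squeezed spin. Our three-pulse protocol uses their idea, and to our knowledge the scale $N^{1/3}$ first appears in their estimates for that scheme.

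Here we show that the resources of Ref. [4], a product state, Larmor precession and linear QND pulses, suffice to exclude classical back action of any form. Two pulses are enough, with no postselection, if their resolution is of order $N^{1/3}$. We also prove that no protocol built from these resources can do so at a coarser scale, whatever the number of pulses and the use of feedback rotations.

*Leggett-Garg inequalities with invasive measurements—* For outcomes $Q_k=\pm1$ at $n$ times, the LGIs considered in Ref. [4] are

$$K_n=\sum_{k<l}\langle Q_kQ_l\rangle+\lfloor n/2\rfloor\ge0. \tag{1}$$

We drop noninvasiveness and define a *classical spin model* by three conditions.

1. The ensemble has a definite spin vector $\mathbf J$, and possibly other hidden variables. Between pulses, $\mathbf J$ rotates rigidly.
2. A pulse returns the reading $J_z+\xi$. It may then change $\mathbf J$ and the hidden variables in any way.
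3. The choice of when to send a pulse does not affect the past.

The model has *Gaussian readout* if $\xi$ is an independent centered Gaussian, with any variance that does not depend on the waiting time. It has *readout error* $\Delta$ if $\langle\xi^2\rangle\le\Delta^2$ in every hidden state, with $\xi$ otherwise arbitrary. The explanation left open in Ref. [4] is of this kind.

Let the ensemble be polarized along $x$ with total spin $j\propto N$, and apply the field along $y$. In the co-rotating frame, a pulse sent after precession by $\theta$ reads $J_z\cos\theta+J_x\sin\theta$. The first pulse reads $J_z$ and gives $r_1$. An optional second pulse reads $J_x$ and gives $r_2$. For a setting $w=(a,c)$, the last pulse is timed to read $(aJ_z+cJ_x)/|w|$ and gives $r$. With a fixed unit $\sigma$, define the correlators

$$\chi(w)=\langle e^{i\Theta_w}\rangle,\qquad \Theta_w=\frac{|w|r-ar_1-cj}{\sigma}, \tag{2}$$

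and, for a phase $\beta$, the four-setting combination

$$K=1-\mathrm{Re}\,\chi(a,0)-\mathrm{Re}\,e^{i\beta}\Big[\chi(0,c)-\tfrac12\chi(a,c)-\tfrac12\chi(-a,c)\Big]. \tag{3}$$

Its algebraic minimum is $-2$.

In a classical spin model, put $U=(J_z-r_1)/\sigma$ and $V=(J_x-j)/\sigma$, where $\mathbf J$ is the spin left by the earlier pulses. Whatever those pulses did, the law of $(U,V)$ does not depend on $w$, and $\Theta_w=aU+cV+|w|\xi/\sigma$. For $\xi=0$,

$$K=\big\langle(1-\cos aU)\,[1-\cos(cV+\beta)]\big\rangle\ge0 .$$

For Gaussian readout, $|w|\xi$ has the law of $a\xi_1+c\xi_2$ with independent copies $\xi_1,\xi_2$, which can be absorbed into $U$ and $V$. For readout error $\Delta$, each correlator changes by at most $|w|\Delta/\sigma$. Hence

$$K\ge0\qquad\text{(Gaussian readout)}, \tag{4}$$

$$K\ge-(|a|+|c|+|w|)\,\Delta/\sigma\qquad\text{(readout error }\Delta). \tag{5}$$

For Gaussian readout, $\chi$ is a characteristic function. Thus, for all settings $w_k$ and complex numbers $z_k$, we also have

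$$\sum_{k,l}z_kz_l^*\,\chi(w_k-w_l)\ge0. \tag{6}$$

All three bounds remain valid after conditioning on readings taken before the last pulse. They follow the positivity approach of Ref. [11], with periodic observables as in Ref. [14].

*QND measurement—* As in Ref. [4], a coherent pulse of $N_L$ photons couples to the atoms through $gS_zJ_z$, where $\mathbf S$ is the Stokes vector. We keep the linear input-output description of the light, but treat the atoms exactly.

A pulse measuring $A=\mathbf n\cdot\mathbf J$ applies $e^{-iPA}$ to the atoms and a meter, whose position is then read. The meter starts in a pure Gaussian state with position variance $\sigma^2=1/(g^2N_L)$, and its momentum $P$ has variance $1/4\sigma^2$. We call $\sigma$ the resolution. The Kraus operators are $M_r=(2\pi\sigma^2)^{-1/4}e^{-(r-A)^2/4\sigma^2}$. Comparing matrix elements in the eigenbasis of $A$ gives, for any operator $O$,

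$$\int\!dr\,e^{i\lambda r}M_rOM_r=e^{-\sigma^2\lambda^2/2}\,\mathbb E\;e^{i(\lambda/2+\phi)A}\,O\,e^{i(\lambda/2-\phi)A}, \tag{7}$$

where $\mathbb E$ averages over a centered Gaussian angle $\phi$ of variance $1/4\sigma^2$.

*Application to the inequalities—* Take three pulses of equal resolution $\sigma$, and set $u=(j-r_2)/\sigma$. Equation (7) involves only rotations, and the initial state is equivalent to $2j$ spin-1/2 particles polarized along $x$. Applying it to each pulse gives the exact formula

$$\langle e^{i\Theta_w-i\mu u}\rangle=e^{-a^2-(c^2+\mu^2)/2}\;e^{-ij(c'+\mu')}\;\mathbb E\,f^{2j}. \tag{8}$$

Here a prime denotes division by $\sigma$. In terms of the Pauli matrices $X,Z$ and the state $X|+\rangle=|+\rangle$,

$$f=\langle+|e^{i(\phi_1-a'/2)Z/2}e^{i(\phi_2+\mu'/2)X/2}e^{i(a'Z+c'X)/2}e^{i(\mu'/2-\phi_2)X/2}e^{-i(\phi_1+a'/2)Z/2}|+\rangle .$$

With $\lambda=|w|/\sigma$ and $s=\sin(\lambda/2)/\lambda$, multiplying out gives

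$$\begin{aligned}f={}&\big[\cos\tfrac\lambda2\cos\tfrac{\mu'}2-c's\sin\tfrac{\mu'}2\big]\cos\tfrac{a'}2+a's\sin\tfrac{a'}2\cos\phi_2\\&+i\big[\cos\tfrac\lambda2\sin\tfrac{\mu'}2+c's\cos\tfrac{\mu'}2\big]\cos\phi_1+ia's\sin\phi_1\sin\phi_2 .\end{aligned}$$

The two-pulse protocol is the case $\mu=\phi_2=0$.

Write $\phi_k=g_k/2\sigma$ with standard normal $g_k$. For fixed $g_k$, Taylor expansion yields

$$f=e^{i(c'+\mu')/2}+i\Big[\frac{a'\phi_1\phi_2}2-\frac{(c'+\mu')\phi_1^2}4-\frac{a'^2(c'+3\mu')}{48}\Big]+O(\sigma^{-4}).$$

Now let $j\to\infty$ with

$$\varepsilon=\sigma^3/j$$

fixed. Then $j\sigma^{-4}\to0$. Since $|f|\le1$, dominated convergence gives

$$\langle e^{i\Theta_w-i\mu u}\rangle\to e^{-a^2-(c^2+\mu^2)/2}\;\mathbb E\exp\frac i\varepsilon\Big[\frac{ag_1g_2}4-\frac{(c+\mu)g_1^2}8-\frac{a^2(c+3\mu)}{24}\Big]. \tag{9}$$

*Results—* For two pulses, setting $\mu=g_2=0$ in Eq. (9) gives

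$$\chi_\infty(a,c)=e^{-a^2-c^2/2}\Big(1+\frac{ic}{4\varepsilon}\Big)^{-1/2}e^{-ica^2/24\varepsilon}. \tag{10}$$

Without the last factor, this would be the characteristic function of two independent random variables. The violation comes from that cubic phase. With the best choice of $\beta$,

$$K\to1-e^{-a^2}-e^{-c^2/2}\Big(1+\frac{c^2}{16\varepsilon^2}\Big)^{-1/4}\Big|1-e^{-a^2-ica^2/24\varepsilon}\Big| .$$

Choose $a=1/4$ and $c=288\pi\varepsilon$, so that the cubic phase is $3\pi/4$. The last two factors are then $0.06649$ and $1.7919$, and

$$\lim_{j\to\infty}K<0.0606-0.119\,e^{-c^2/2}. \tag{11}$$

The right side is below $-0.018$ for $\varepsilon\le10^{-3}$, that is, for $\sigma=\varepsilon^{1/3}j^{1/3}\le0.1\,j^{1/3}$. It tends to $-0.058$ as $\varepsilon\to0$. Two pulses therefore violate Eq. (4) by an amount that survives the macroscopic limit.

In fact, *for every $\varepsilon>0$, two pulses violate one of the inequalities (6) by a fixed amount for all large $j$.* Suppose that $\chi_\infty$ satisfied all of them. By Bochner's theorem [15], $\chi_\infty=\langle e^{i(aU+cV)}\rangle$ for some random variables $U,V$. Setting $c=0$ shows that $U$ is centered Gaussian with variance 2. Both sides are then entire functions of $a$, so for real $a,c,t$,

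$$|\chi_\infty(a-it,c)|\le\langle e^{tU}\rangle=e^{t^2}.$$

But Eq. (10) gives $|\chi_\infty(a-it,c)|=e^{t^2-act/12\varepsilon}|\chi_\infty(a,c)|$, which exceeds this bound for $ac<0$ and large $t$. Hence some finite sum (6) is negative for $\chi_\infty$. The corresponding sum at finite $j$ converges to it, which proves the claim.

Three pulses give a much larger violation. Let $G$ be the standard normal density. We average Eq. (9) over $g_2$ and invert the Fourier transform in $\mu$. Lévy's continuity theorem [15], applied to $(\Theta_w,u)$, then shows that $\langle e^{i\Theta_w}\mathbf 1_{u\in I}\rangle\to\int_I\rho_w(u)\,du$ for every interval $I$, where

$$\rho_w(u)=e^{-a^2-c^2/2-ica^2/24\varepsilon}\!\int\!dg\,G(g)\,e^{-a^2g^2/32\varepsilon^2-icg^2/8\varepsilon}\,G\Big(u-\frac{g^2+a^2}{8\varepsilon}\Big). \tag{12}$$

The case $w=0$ gives the density of $u$.

Fix $\kappa,\delta>0$, and keep the runs in which $u=\kappa^2/8\varepsilon+v$ with $|v|\le\delta$. This selection precedes the last pulse, so Eqs. (4) and (5) apply. In Eq. (3), take $a=\kappa$, $c=12\pi\varepsilon/\kappa^2$ and $\beta=-\pi/2$.

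We evaluate Eq. (12) as $\varepsilon\to0$. For $a=0$, the integral concentrates at $g=\pm\kappa$, and we substitute $t=(g^2-\kappa^2)/8\varepsilon$ on each branch. For $a=\pm\kappa$, it concentrates at $g=0$, and we substitute $g=\varepsilon t$. Up to factors $1+o(1)$, uniformly in $|v|\le\delta$,

$$\rho_{(0,0)}=\frac{8\varepsilon}\kappa G(\kappa),\qquad\rho_{(0,c)}=i\rho_{(0,0)},$$

$$\rho_{(\kappa,0)}=\frac{4\varepsilon}\kappa e^{-\kappa^2}G(v),\qquad\rho_{(\pm\kappa,c)}=-i\rho_{(\kappa,0)} .$$

The conditional correlators thus tend to $\chi(0,c)=i$, $\chi(\kappa,0)=R/2$ and $\chi(\pm\kappa,c)=-iR/2$, and

$$\lim_{\varepsilon\to0}\lim_{j\to\infty}K=-R,\qquad R=\frac{e^{-\kappa^2/2}}{2\delta}\int_{-\delta}^{\delta}e^{-v^2/2}\,dv. \tag{13}$$

For small $\kappa$ and $\delta$, $R$ is arbitrarily close to 1. *Three pulses with a small fixed $\varepsilon$ therefore bring $K$ arbitrarily close to $-1$ for all large $N$.* The fraction of runs kept tends to a positive constant as $N\to\infty$.

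This also violates Eq. (5), whose right side tends to $-2\kappa\Delta/\sigma$. For $\kappa=1/4$, $\delta=1/2$ and $\Delta=\sigma$, the quantum value is $-0.93$ and the classical bound is $-0.5$. A smaller $\kappa$ excludes any fixed ratio $\Delta/\sigma$. Physically, the second pulse learns the size of the first kick but not its sign [13]. The last pulse detects interference between two branches whose values of $J_y$ differ by an amount of order $N^{2/3}$.

Scattering does not change these limits if it is weak enough. Suppose that between consecutive pulses each atom is independently replaced by the maximally mixed state with probability $\eta$. In Eq. (8), $f^{2j}$ becomes $F^N$, where $F$ averages a single-atom amplitude over scattering histories and $|F|\le1$. Each of these amplitudes is smooth in $(a',c',\mu',\phi_1,\phi_2)$ and equals 1 at the origin. Its linear term is $i(j/N)(\mu'+c')$, with the contribution of a pulse omitted if the atom has already scattered. For three pulses and fixed $g_k$, it follows that

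$$F^N=f^{2j}\exp\Big\{-ij\big[\eta\mu'+(2\eta-\eta^2)c'\big]+O(\eta N/\sigma^2)\Big\}.$$

The phase is removed by using $(1-\eta)^{k-1}j$ in place of $j$ as the reference value for the $k$th pulse, and likewise for two pulses. Equations (9)–(13) therefore hold whenever $\eta N/\sigma^2\to0$. If $\eta=\eta_0N_L$, this quantity equals $\eta_0N/(g^2\sigma^4)$, which is proportional to $(\eta_0/g^2)N^{-1/3}$. For fixed single-atom parameters $g$ and $\eta_0$, it vanishes as $N\to\infty$.

*Classical versus quantum effects—* We now prove the converse. Consider any number $n$ of ideal pulses with resolutions $\sigma_1,\dots,\sigma_n$, acting on the coherent state. They may be separated by arbitrary rotations that depend on earlier readings. Define the combined resolution by $\sigma_{\rm tot}^{-2}=\sum_k\sigma_k^{-2}$, so that it depends only on the total photon number.

*There is a classical spin model with Gaussian readout whose record differs from the quantum record, in total variation distance, by at most*

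$$C\Big(\frac1{\sigma_{\rm tot}}+\frac j{\sigma_{\rm tot}^3}\Big). \tag{14}$$

Here and below, $C$ denotes universal constants, independent in particular of $n$.

In the co-rotating frame, the model starts from $J_x=j$ and independent centered Gaussians $J_y,J_z$ of variance $j/2$. A pulse along $\mathbf n$ returns $\mathbf n\cdot\mathbf J+\xi_k$ and adds $j\phi_k\,\mathbf n\times\mathbf e_x$ to $\mathbf J$. The variables $\xi_k$ and $\phi_k$ are independent centered Gaussians with variances $\sigma_k^2$ and $\tau_k=1/4\sigma_k^2$.

To prove Eq. (14), we embed the spin in an oscillator $b$ [16]:

$$J_x=j-b^\dagger b,\qquad J_y+iJ_z=(2j-b^\dagger b)_+^{1/2}\,b,$$

where the subscript denotes the positive part. The initial state is the vacuum, and the span of the lowest $2j+1$ levels is invariant. With $\nu=n_y-in_z$, we compare $A=\mathbf n\cdot\mathbf J$ with

$$B=n_xj+\sqrt{j/2}\,(\nu b+\nu^*b^\dagger).$$

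The coupling $e^{-iPB}$ acts linearly on phase space, and the vacuum and the meters have positive Wigner functions. Transporting these functions and conditioning on the meter positions gives exactly the classical model above [5]. It remains to bound the effect of replacing $A$ by $B$.

The difference is $D=A-B=-n_xb^\dagger b-(\nu T+\nu^*T^\dagger)/2$, where $T|m\rangle=t_m|m-1\rangle$ and

$$0\le t_m=\sqrt m\,\Big[\sqrt{2j}-(2j-m+1)_+^{1/2}\Big]\le\min\Big(m,\frac{m^{3/2}}{\sqrt{2j}}\Big).$$

Let $\hat m=b^\dagger b+1$. Each operator below is a sum of a bounded number of weighted shifts, so bounding the weights gives

$$\|D\psi\|\le C\|\hat m\psi\|,\qquad\|(D^2+[B,D])\psi\|\le C\|\hat m^2\psi\|+C\sqrt j\,\|\hat m^{1/2}\psi\|. \tag{15}$$

The first bound on $t_m$ controls $D$ and $D^2$. The second controls $[B,T]$ and $[B,T^\dagger]$. The last term comes from $[B,b^\dagger b]$.

Let $W_k$ and $W_k'$ be the isometries that attach the $k$th meter and couple it through $A$ and $B$, respectively. Both are controlled by the positions of the earlier meters. Let $\Psi_k$ and $\Psi_k'$ be the resulting joint states, and put $L=1+j/\sigma_{\rm tot}^2$.

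In the classical model, each kick is a centered Gaussian given the past. Hence $\langle e^{tJ_y}\rangle\le e^{t^2jL/2}$ at every stage, and the same holds for $J_z$. The operator $e^{-itB}$ displaces $(J_y,J_z)$ by at most $j|t|$. The Weyl symbol of $\hat m^p$ is a polynomial of degree $p$ in $(J_y^2+J_z^2)/j$. Together these facts give

$$\|\hat m^{p/2}e^{-itB}\Psi'_{k-1}\|\le C(L+jt^2)^{p/2},\qquad p=1,2,4. \tag{16}$$

Define $\Gamma(t)=e^{itA}e^{-itB}$, whose derivatives are

$$\dot\Gamma=ie^{itA}De^{-itB},\qquad\ddot\Gamma=-e^{itA}(D^2+[B,D])e^{-itB}.$$

In the momentum representation of the new meter, $W_k^\dagger W_k'=\mathbb E\,\Gamma(\phi_k)$ and $\|(W_k-W_k')\psi\|^2=\mathbb E\|(\Gamma(\phi_k)-1)\psi\|^2$. We apply Taylor's formula with Eqs. (15) and (16), using $j\tau_k\le L$. This gives

$$e_k^2\equiv\|(W_k-W_k')\Psi_{k-1}'\|^2\le C\tau_kL^2,$$

$$h_k\equiv\|(1-W_k^\dagger W_k')\Psi'_{k-1}\|\le C\tau_k\big(L^2+\sqrt{jL}\big).$$

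In the second line, the first-order term drops out because $\mathbb E\phi_k=0$.

Let $d_k=\|\Psi_k-\Psi_k'\|$. Squaring the identity

$$\Psi_k-\Psi_k'=W_k(\Psi_{k-1}-\Psi'_{k-1})+(W_k-W_k')\Psi'_{k-1}$$

gives $d_k^2\le d_{k-1}^2+e_k^2+2d_{k-1}h_k$. Since $d_0=0$, the maximum $d=\max_kd_k$ obeys $d^2\le\sum_ke_k^2+2d\sum_kh_k$. With $q=L/\sigma_{\rm tot}$ and $\sqrt j/\sigma_{\rm tot}\le\sqrt L$, we obtain

$$d\le\Big(\sum_ke_k^2\Big)^{1/2}+2\sum_kh_k\le C(q+q^2).$$

The total variation distance between the records is at most $\min(d,1)\le Cq$, which is Eq. (14).

The two directions now combine. Let $\sigma_*(N)$ be the finest combined resolution available.

*As $N\to\infty$, all available protocols are reproduced, with vanishing error, by classical spin models with Gaussian readout if and only if $\sigma_*/N^{1/3}\to\infty$.*

Sufficiency is Eq. (14). If the ratio stays bounded along a subsequence, then two pulses with $\sigma^3=\varepsilon j$ are available for some fixed $\varepsilon$. They violate Eq. (6) by a fixed amount, which proves necessity.

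The standard LGIs do not detect this threshold. Apply the field along $x$, as in Ref. [4], with measurement times at angles $\theta_k=k\pi/n$, and use two pulses per run. Take $\sigma=j^{0.4}$. Set $Q=+1$ if the reading has modulus below $j^{0.55}$, and $Q=-1$ otherwise. In the classical model, both readings are centered Gaussians. The earlier has variance $j/2+\sigma^2$, and the later has the additional variance $j^2\sin^2(\theta_l-\theta_k)/4\sigma^2$. Their widths are of order $j^{0.5}$ and $j^{0.6}$, so every correlator tends to $-1$. By Eq. (14), the same holds for the quantum spin:

$$K_n\to\lfloor n/2\rfloor-n(n-1)/2. \tag{17}$$

This is the algebraic minimum for every $n$. In particular $K_3\to-2$, whereas the three-pulse protocol with sign binning in Ref. [4] gave no violation. The value $-2$ was known for projective measurements that resolve single levels [17]. Here it is reached at diverging resolution, by a protocol that has a classical model.

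*Tightening the clumsiness loophole—* Reference [4] checks for clumsiness by repeating a pulse immediately. The model behind Eq. (14) passes that check exactly, because its kick is orthogonal to the measured component. Equations (4)–(6) need no such check. They allow kicks of any size and direction, correlated in any way with the readings and the hidden variables.

A macrorealist who observes their violation must give up one of the other conditions. For the three-pulse test, the remaining options are to deny that the last pulse reports a component of a rigidly precessing vector, even to within several times its shot noise, or to accept that later choices affect the past. Our inequalities are thus not device independent. They replace an assumption about disturbance by assumptions about precession and readout.

*Conclusions and discussion—* Linear QND measurements on a coherent spin state have two distinct thresholds. LGIs can be violated at resolutions of order $\sqrt N$ and finer [4,8]. Classical back action nevertheless accounts for the entire record until the resolution reaches order $N^{1/3}$. At that scale two pulses rule it out, and three pulses do so by a large margin.

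The stronger test is more demanding than that of Ref. [4]. The parameters used there give $\sigma\approx450$ and $\varepsilon\approx90$, whereas Eq. (11) calls for $\varepsilon$ of about $10^{-3}$ or less. For large $\varepsilon$ we have proved that a violation exists, but not that it is large enough to observe. The test also requires a linear detector response over the range of $J_z$, knowledge of $j$ to about $\sigma$, and control of the precession angle to about $\sigma/j$. We do not claim that existing apparatus meets these conditions. Whether longer sequences can bring $K$ to its algebraic minimum $-2$ remains open.
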